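\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\newtheorem*{rem*}{Remark}

\title{\bf A short proof that almost every rotation has no\\ temporal distributional limit theorem on any orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fr\"uhwirth and Hauke proved that the Birkhoff sums of a discontinuous piecewise smooth function of mean zero over almost every circle rotation obey no temporal distributional limit theorem, whatever the starting point. We give a short, self-contained proof. It needs neither continued fractions nor any theorem of metric Diophantine approximation, and it applies to every mean zero function of bounded variation that has a jump.
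\end{abstract}

\section{Introduction and main results}

For a real function $f$ on $\T=\R/\Z$ and $\alpha,x_0\in\T$, consider the Birkhoff sums
\[
S_N=S_N(f,\alpha,x_0)=\sum_{n=0}^{N-1}f(x_0+n\alpha).
\]
They satisfy a \emph{temporal distributional limit theorem} (TDLT) if there are real numbers $A_M$, positive numbers $B_M\to\infty$ and a non-constant random variable $Y$ such that, with $N$ drawn uniformly from $\{1,\dots,M\}$,
\begin{equation}\label{TDLT}
\frac{S_N-A_M}{B_M}\longrightarrow Y\quad\text{in distribution as }M\to\infty.
\end{equation}

Beck \cite{beck} obtained \eqref{TDLT} with a Gaussian limit when $\alpha$ is a quadratic irrational, $x_0=0$, and $f$ is the sawtooth function or the centred indicator of an interval $[0,\beta)$ with $\beta$ rational. Bromberg and Ulcigrai \cite{BU} extended the result on indicators to all orbits and all badly approximable $\alpha$, under a Diophantine condition on $\beta$. These rotation numbers form a null set. Typical rotations have been studied for the following class of functions.

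\begin{df}\label{def_ps}
A function $f:\T\to\R$ of mean zero is \emph{piecewise smooth} if it is differentiable outside a finite set, its derivative extends to a function of bounded variation on $\T$, and it has a \emph{jump}, that is, a point $\gamma$ with $f(\gamma+)\neq f(\gamma-)$.
\end{df}

For such $f$, Dolgopyat and Sarig \cite{DS18} excluded a TDLT for almost all pairs $(\alpha,x_0)$. The restriction on the starting point was removed in \cite{FH}.

\begin{thmA}[Fr\"uhwirth, Hauke]
If $f$ is piecewise smooth, then for almost every $\alpha\in\T$ there is no $x_0\in\T$ for which $S_N(f,\alpha,x_0)$ satisfies a TDLT.
\end{thmA}

The purpose of this note is a simpler proof of Theorem A. A piecewise smooth function is Lipschitz on each of finitely many open arcs whose complement is finite, so it has bounded variation. Theorem A is therefore contained in the following statement.

\begin{thm}\label{main}
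Let $f:\T\to\R$ have bounded variation, mean zero and at least one jump. Then for almost every $\alpha\in\T$ and every $x_0\in\T$, there are no $A_M\in\R$, $B_M>0$ and non-constant $Y$ for which \eqref{TDLT} holds.
\end{thm}

The outline of the argument comes from earlier work. Dolgopyat and Sarig \cite{DS18} had the idea of using exceptionally good approximations $p/q$ to $\alpha$, with $q$ in a set of positive density chosen by means of the Fourier coefficients of $f$. Fr\"uhwirth and Hauke \cite{FH} obtained subsequential limits $g(U_c)$, with $U_c$ uniform on $[0,c]$, and compared them through their ranges and the convergence of types theorem. For the sawtooth function, a family of subsequential limits appears already in \cite{DS20}.

\begin{rem*}
The proof is simpler than that of \cite{FH} (we refer to the arXiv version) in each of its three steps.
\begin{itemize}
\item In \cite{FH}, the fractions $p/q$ are found by combining theorems of Duffin--Schaeffer, Gallagher, Diamond--Vaaler, Khintchine--L\'evy and Legendre. We use none of these. We bound the error term on average, by a quantity $\sigma(p/q)$, and fractions with small $\sigma$ are automatically far apart. It then suffices to add up the lengths of disjoint arcs.
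\item In \cite{FH}, $f$ is reduced to a combination of the sawtooth function and indicators, and the limit is computed for each of these. We treat $f$ directly with one Riemann sum estimate, and obtain $g$ by compactness.
\item We follow the periodic function $g$ beyond its first period. For $c\geq1$ the range of $g(U_c)$ does not depend on $c$, so no analysis of the shape of $g$ is required.
\end{itemize}
\end{rem*}

Section \ref{sec_pre} collects notation and textbook facts. The rational approximations are constructed in Section \ref{sec_prep}. In Section \ref{sec_main} we describe the Birkhoff sums of a rotation close to a rational one and deduce Theorem \ref{main}.

\section{Prerequisites}\label{sec_pre}

\subsection*{Notation}
We write $\lambda$ for Lebesgue measure on $\T$, $\|x\|$ for the distance from $x$ to $\Z$, $e(x)=e^{2\pi ix}$ and $\hat f(m)=\int_\T f(x)e(-mx)\,dx$. The variation $\Var$ is the pointwise one, so orbits that hit a discontinuity need no special care. A \emph{reduced fraction} is a point $p/q\in\T$ with $1\leq p<q$ and $\gcd(p,q)=1$. For such a fraction we put
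\[
\sigma(p/q)=\Bigg(\sum_{m=1}^{q-1}\frac{1}{m^2\|mp/q\|^2}\Bigg)^{1/2}.
\]
The term $m=1$ shows that $\sigma(p/q)\geq2$. Sums of this kind are familiar from the variance computations of Beck \cite{beck} and Borda \cite{borda}.

\subsection*{Reduced fractions, Koksma's inequality and convergence of types}

Let $\varphi$ be Euler's function. Since $q$ has at most $2\sqrt q$ divisors, inclusion--exclusion gives, for every arc $I\subseteq\T$ and every $q\geq2$,
\begin{equation}\label{equi}
\#\{p: p/q\in I\text{ is reduced}\}=\lambda(I)\varphi(q)+O(\sqrt q).
\end{equation}
If $\D\subseteq\N$ has positive lower density, then
\begin{equation}\label{kappa}
\kappa(\D):=\liminf_{Q\to\infty}\frac1{\log Q}\sum_{q\in\D,\,q\leq Q}\frac{\varphi(q)}{q^2}>0.
\end{equation}
Indeed, partial summation gives $\sum_{q\in\D,\,q\leq Q}1/q\gg\log Q$, the bound $q/\varphi(q)\leq\zeta(2)\sum_{d\mid q}1/d$ gives $\sum_{q\leq Q}1/\varphi(q)\ll\log Q$, and \eqref{kappa} follows by Cauchy--Schwarz.

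We use Koksma's inequality (cf.\ \cite[Chapter 2]{KN}) in the following form. If $P\subset\R$ is a translate of $a^{-1}\Z$ with $a>0$, and $h:[0,t]\to\R$ has bounded variation and $h(0)=0$, then
\begin{equation}\label{koksma}
\Bigg|\sum_{y\in P\cap[0,t)}h(y)-a\int_0^th(y)\,dy\Bigg|\leq\Var_{[0,t]}(h).
\end{equation}
To see this, note that the number of points of $P$ in an interval of length $\ell$ differs from $a\ell$ by at most $1$. For non-decreasing $h$, apply this to $\{y\in[0,t):h(y)>u\}$ and integrate over $0\leq u\leq h(t)$. The Jordan decomposition gives the general case.

Finally, we recall the convergence of types theorem \cite[Theorem 14.2]{bill}. Suppose that $Z_k\to Y$ and $u_kZ_k+v_k\to Y'$ in distribution, where $u_k>0$, $v_k\in\R$, and $Y,Y'$ are non-constant. Then $Y'$ has the law of $uY+v$ for some $u>0$ and $v\in\R$.

\section{Proof of Theorem \ref{main}}

Throughout, $f$ is as in Theorem \ref{main} and $V$ is its variation on $\T$.

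\subsection{Preparatory Lemmas}\label{sec_prep}

The jump of $f$ is used only in the next statement, which is an instance of Wiener's lemma.

\begin{proposition}\label{wiener}
For some $\delta>0$, the set $\D=\{q\geq2:|q\hat f(q)|\geq\delta\}$ has positive lower density.
\end{proposition}

\begin{proof}
The finite signed measure $df$ has Fourier coefficients $2\pi iq\hat f(q)$, and its atoms are the jumps of $f$. By dominated convergence, as $Q\to\infty$,
\[
\frac1Q\sum_{q=1}^Q|2\pi q\hat f(q)|^2=\iint\frac1Q\sum_{q=1}^Qe(q(y-x))\,df(x)\,df(y)\longrightarrow\sum_{\gamma\in\T}\big(f(\gamma+)-f(\gamma-)\big)^2>0.
\]
Since the summands on the left are at most $V^2$, the claim follows.
\end{proof}

We fix this $\delta$ and $\D$. Next we show that $\sigma(p/q)$ is usually $O(\log q)$.

\begin{lem}\label{tail}
For $q\geq2$ and $L>0$, at most $8q(\log q)/L$ reduced fractions with denominator $q$ satisfy $\sigma(p/q)>L$.
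\end{lem}

\begin{proof}
Let $1\leq m<q$ and $d=\gcd(m,q)$. As $p$ runs through all residues modulo $q$, the point $mp/q$ visits each multiple of $d/q$ in $\T$ exactly $d$ times. Hence $0<\|mp/q\|<u$ for at most $2uq$ residues. For reduced $p/q$ put $X_m(p)=1/(m\|mp/q\|)$. Then $X_m(p)>t$ for at most $2q/(mt)$ values of $p$, and so
\[
\sum_p\min(X_m(p),L)^2\leq\int_0^L2t\cdot\frac{2q}{mt}\,dt=\frac{4qL}{m}.
\]
If $\sigma(p/q)>L$, then $\sum_{m<q}\min(X_m(p),L)^2\geq L^2$. The number of such $p$ is thus at most $L^{-2}\sum_{m<q}4qL/m\leq8q(\log q)/L$.
\end{proof}

\begin{lem}\label{metric}
For almost every $\alpha\in\T$, the infimum of $q^2\|\alpha-p/q\|\,\sigma(p/q)$ over the reduced fractions with $q\in\D$ is zero.
\end{lem}

\begin{proof}
Fix $0<\varepsilon\leq1/2$ and let $E$ be the closed set on which the infimum is at least $\varepsilon$. It suffices to show that $\lambda(E)=0$. For $\eta>0$ let $E_\eta$ be the open $\eta$-neighbourhood of $E$, which is a finite union of arcs. Fix $\eta>0$ and $K\geq1$, take $Q$ large and put $L=K\log Q$. Call a reduced fraction $p/q$ \emph{good} if
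\[
p/q\in E_\eta,\qquad q\in\D,\qquad q\leq Q,\qquad\sigma(p/q)\leq L.
\]
Around each good fraction place the open arc of radius $\varepsilon/(q^2L)$. By the definition of $E$, these arcs lie in $E_{2\eta}\setminus E$ once $Q$ is large.

The arcs are pairwise disjoint. This is clear for equal denominators. If the arcs around $p/q$ and $r/m$ met, with $m<q$, we would have
\[
\|mp/q\|\leq m\,\|p/q-r/m\|<m\cdot\frac{2\varepsilon}{m^2L}\leq\frac1{mL},
\]
and hence $\sigma(p/q)>L$, which is false for a good fraction.

By \eqref{equi} and Lemma \ref{tail}, each $q\in\D$ with $q\leq Q$ is the denominator of at least $\lambda(E)\varphi(q)-C\sqrt q-8q/K$ good fractions, where $C$ depends only on $E_\eta$. Adding up the lengths of the arcs, we get
\[
\lambda(E_{2\eta}\setminus E)\geq\frac{2\varepsilon}{K\log Q}\sum_{q\in\D,\,q\leq Q}\bigg(\lambda(E)\frac{\varphi(q)}{q^2}-\frac{C}{q^{3/2}}-\frac8{Kq}\bigg).
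\]
Letting $Q\to\infty$ gives $\lambda(E_{2\eta}\setminus E)\geq\frac{2\varepsilon}{K}\big(\kappa(\D)\lambda(E)-\frac8K\big)$. Since $E$ is closed, the left side tends to $0$ with $\eta$. Thus $\kappa(\D)\lambda(E)\leq8/K$ for every $K\geq1$, and $\lambda(E)=0$ by \eqref{kappa}.
\end{proof}

\subsection{Main Lemma and conclusion of the proof}\label{sec_main}

\begin{lem}\label{profile}
Let $\alpha$ be irrational, $x_0\in\T$, let $p/q$ be a reduced fraction, and put $a=1/(q^2\|\alpha-p/q\|)$. There are $\rho\in\R$ and a $1$-periodic, $V$-Lipschitz function $g:\R\to\R$ with $g(0)=0$ and $\max|g|\geq|q\hat f(q)|/(2\pi)$ such that
\begin{equation}\label{approx}
\frac1M\sum_{N=1}^M\Big|S_N-\rho-a\,g\Big(\frac N{aq}\Big)\Big|\leq2V\sigma(p/q)\qquad\text{for all integers }q\leq M\leq2aq.
\end{equation}
\end{lem}

\begin{proof}
Write $\alpha=p/q+s/(aq^2)$ in $\T$ with $s=\pm1$, and define
\[
f_j(y)=f\Big(x_0+\frac{jp+sy}{q}\Big),\qquad F=\sum_{j=0}^{q-1}f_j,\qquad g(t)=\int_0^tF(y)\,dy.
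\]
The function $f_j$ depends only on $j$ modulo $q$. Since $jp$ runs through all residues, $F$ is $1$-periodic, and the $q$ arcs traced by $x_0+(jp+sy)/q$ for $0\leq y\leq1$ tile the circle. Consequently $\sum_{j=0}^{q-1}\Var_{[0,1]}(f_j)=V$ and
\[
\int_0^1F(y)e(-smy)\,dy=e(mqx_0)\,q\hat f(mq)\qquad(m\in\Z).
\]
The case $m=0$ shows that $F$ has mean zero, whence $|F|\leq\Var_{[0,1]}(F)\leq V$. So $g$ is $1$-periodic and $V$-Lipschitz. The case $m=1$ and an integration by parts give $|q\hat f(q)|\leq2\pi\max|g|$.

Let $1\leq N\leq2aq$. We have $f(x_0+n\alpha)=f_n(n/(aq))$, so the terms of $S_N$ with $n\equiv j\pmod q$ form a Riemann sum for $f_j$. Apply \eqref{koksma} with $h=f_j-f_j(0)$, $P=(j+q\Z)/(aq)$ and $t=N/(aq)\leq2$, and sum over $j$. As $\sum_{j=0}^{q-1}\Var_{[0,2]}(f_j)=2V$, this gives
\begin{equation}\label{split}
\Big|S_N-a\,g\Big(\frac N{aq}\Big)-R_N\Big|\leq2V,\qquad\text{where }R_N=\sum_{n=0}^{N-1}\Big(f\Big(x_0+\frac{np}q\Big)-\frac{F(0)}q\Big).
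\end{equation}

To estimate $R_N$, take the finite Fourier expansion $f(x_0+k/q)=\sum_{-q/2<m\leq q/2}c_me(mk/q)$, $k\in\Z$. Here $c_0=F(0)/q$, and
\[
q\,\big|(e(m/q)-1)c_m\big|=\Bigg|\sum_{k=0}^{q-1}\Big(f\Big(x_0+\frac{k+1}q\Big)-f\Big(x_0+\frac kq\Big)\Big)e(-mk/q)\Bigg|\leq V.
\]
Since $|e(x)-1|\geq4\|x\|$, we obtain $|c_m|\leq V/(4|m|)$ for $m\neq0$. Summing geometric series, we find
\[
R_N=\rho+\sum_{m\neq0}b_me(mpN/q),\qquad b_m=\frac{c_m}{e(mp/q)-1},\qquad|b_m|\leq\frac{V}{16|m|\,\|mp/q\|},
\]
where $\rho\in\R$ is the mean of the $q$-periodic sequence $R_N$. The frequencies $mp$ are distinct modulo $q$, and for $M\geq q$ the set $\{1,\dots,M\}$ is covered by at most $2M/q$ periods. Parseval's identity therefore yields
\[
\frac1M\sum_{N=1}^M|R_N-\rho|^2\leq2\sum_{m\neq0}|b_m|^2\leq V^2\sigma(p/q)^2.
\]
By \eqref{split} and Cauchy--Schwarz, the left side of \eqref{approx} is at most $2V+V\sigma(p/q)\leq2V\sigma(p/q)$.
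\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha$ be an irrational in the set of full measure from Lemma \ref{metric}. This set depends only on $f$. There are reduced fractions $p_k/q_k$ with $q_k\in\D$ such that the numbers $a_k=1/(q_k^2\|\alpha-p_k/q_k\|)$ satisfy $\sigma(p_k/q_k)/a_k\to0$. In particular, $a_k\to\infty$.

Now let $x_0\in\T$ be arbitrary, and let $\rho_k$ and $g_k$ be given by Lemma \ref{profile}. By the Arzel\`a--Ascoli theorem, we may pass to a subsequence along which $g_k$ converges uniformly to a continuous $1$-periodic function $g$. Since $g(0)=0$ and $\max|g|\geq\delta/(2\pi)$, the range of $g$ is a compact interval $J$ of positive length.

Fix $c\in[1,2]$, put $M_k=\lfloor ca_kq_k\rfloor$, and draw $N$ uniformly from $\{1,\dots,M_k\}$. Then $M_k\to\infty$, and $N/(a_kq_k)$ converges in distribution to a uniform random variable $U_c$ on $[0,c]$. Dividing \eqref{approx} by $a_k$ shows that $(S_N-\rho_k)/a_k-g_k(N/(a_kq_k))$ tends to $0$ in mean. Hence
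\[
\frac{S_N-\rho_k}{a_k}\longrightarrow g(U_c)\quad\text{in distribution as }k\to\infty.
\]
Because $c\geq1$, the law of $g(U_c)$ has support $J$.

Suppose that \eqref{TDLT} holds with a non-constant $Y$. By convergence of types, $g(U_c)$ has the law of $u_cY+v_c$ for some $u_c>0$ and $v_c\in\R$. At most one increasing affine map sends the support of $Y$ onto $J$, so the law of $g(U_c)$ is the same for all $c\in[1,2]$. Taking expectations, we get
\[
\int_0^cg(t)\,dt=c\int_0^1g(t)\,dt\qquad(1\leq c\leq2).
\]
Differentiating in $c$ shows that $g$ is constant on $[1,2]$, which is a full period. This is impossible, since $J$ has positive length.
\end{proof}

\end{document}
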